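\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\MM}{\mathfrak{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\cf}{\mathrm{cf}}

\begin{document}

\title{Measures, fibers and random reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E35, 03E75, 28A60}
\keywords{Radon measures, Maharam type, scattered fibers, Suslinean spaces, random reals}

\begin{abstract}
We determine, for all cardinals and all compact spaces, when a homogeneous measure of large Maharam type on the domain of a continuous mapping yields such a measure on one of the fibers. For non-separable measures this happens exactly when $\cov(\NN)>\omega_1$. Next we prove that after adding $\kappa\geq\omega_2$ random reals to any model, every compact space supporting a measure is separable or maps continuously onto $[0,1]^\kappa$. In particular, it is consistent that spaces with scattered fibers which support measures are separable. This solves problems of Borodulin-Nadzieja, Inamdar and Plebanek. In $\mathsf{ZFC}$, separability follows if the heights of the fibers are bounded by a countable ordinal.
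\end{abstract}

\maketitle

\section{Introduction}

A compact space $K$ \emph{has scattered fibers} if there is a continuous mapping $f$ of $K$ into a compact metrizable space such that all the sets $f^{-1}(t)$ are scattered. Spaces with finite, countable or metrizable fibers are defined likewise. This article is about the restrictions which small fibers put on the measures living on $K$.

We consider two ways in which $K$ may be large. For an infinite cardinal $\kappa$, say that $K$ has $M(\kappa)$ if it carries a homogeneous measure of Maharam type at least $\kappa$. Thus $M(\omega)$ means that $K$ is not scattered, and $M(\omega_1)$ means that $K$ carries a non-separable measure. Following \cite{BN}, say that $K$ has $(\star)$ if it is non-separable and supports a (strictly positive) measure.

D\v{z}amonja and Kunen \cite[Theorem 2.7]{DK} proved that if $K$ has $M(\omega_1)$ and $L$ does not, then every continuous $f\colon K\to L$ has a non-scattered fiber; see also \cite[Theorem 3.1]{BN}. Kunen's $L$-space \cite{KunenL} shows that under $\mathsf{CH}$ all the fibers may be metrizable. Borodulin-Nadzieja \cite[Theorem 2.4]{BN} proved that some fiber has $M(\omega_1)$ if $\cov(\NN_{\omega_1})>\omega_1$, $K$ is zerodimensional and $L=2^\omega$. He gave a counterexample under $\cov(\NN)=\omega_1$ and asked whether $\cov(\NN)>\omega_1$ is enough.

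In Section \ref{type} we settle this kind of question for all cardinals. Let $K$ have $M(\kappa)$, and let all measures on $L$ have type at most $\tau<\kappa$. Theorem \ref{fiber} says that a fiber with $M(\theta)$ is guaranteed if and only if, given $\kappa$ null subsets of $2^\tau$, some point avoids $\theta$ of them. Both theorems above are instances, and the answer to the question is positive. In the setting of \cite{BN} that answer can also be extracted from the original proof, where a precaliber is needed only for a separable measure algebra.

Our main result concerns $(\star)$. Todor\v{c}evi\'c \cite{To} constructed in $\mathsf{ZFC}$ a ccc non-separable compact space with scattered fibers, and hence with no continuous mapping onto $[0,1]^{\omega_1}$. Spaces with $(\star)$ and without such a mapping exist if $\cov(\NN_{\omega_1})=\omega_1$ (Kunen and van Mill \cite{KvM}), under $\mathsf{MA}$ (Borodulin-Nadzieja and Plebanek \cite{BNP}) and if $\add(\NN)=\non(\mathcal M)$ (Borodulin-Nadzieja and Inamdar \cite{BNI}). In the last two cases they have scattered fibers. Whether such spaces exist in $\mathsf{ZFC}$ was asked in \cite[Problem 1.1]{BNP} and in \cite{BNI}, and for scattered fibers in \cite[Problem 4.5]{BN} and \cite[Problem 6.2]{BNP}. The closest results we know in the opposite direction are those of \cite{BNP}, where the random model is suggested as the place to look. They use the axiom
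\[ (\Re)\qquad \mathfrak c=\omega_2,\quad \non(\NN)=\omega_1,\quad \cov(\NN_{\omega_2})=\omega_2, \]
which holds in that model. It excludes $(\star)$ for spaces of $\pi$-character at most $\omega_1$, and for spaces in which every fiber has a dense set of at most $\omega_1$ isolated points.

In Section \ref{random} we show that there is no $\mathsf{ZFC}$ example. By Theorem \ref{main}, \emph{after adding $\kappa\geq\omega_2$ random reals to an arbitrary model, every space with $(\star)$ maps continuously onto $[0,1]^\kappa$}. In the standard random model this gives $[0,1]^{\mathfrak c}$, which is the largest cube possible.

Section \ref{height} describes what remains true in $\mathsf{ZFC}$. By \cite[Theorem 3.4]{BN}, zerodimensional spaces with finite fibers do not have $(\star)$. We prove this for all compact spaces whose fibers have Cantor--Bendixson heights bounded by a countable ordinal. The same statement for countable fibers turns out to be equivalent to $\cov(\NN)>\omega_1$.

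The examples are in Section \ref{examples}. The second of them is a space with $(\star)$ and scattered fibers in a model of $(\Re)$. So $(\Re)$ cannot replace the forcing in Theorem \ref{main}, and \cite[Problem 6.1]{BNP} has a negative answer.

\section{Fibers with measures of large type}\label{type}

Spaces are Hausdorff, and a \emph{measure} is a nonzero finite Radon measure. We write $\MM(\mu)$ for the measure algebra of $\mu$ and $f[\mu]$ for its image under $f$. The \emph{type} of $\mu$ is the density of $\MM(\mu)$ in the metric $\mu(A\bigtriangleup B)$. A measure is \emph{separable} if its type is countable, and \emph{homogeneous} if all its restrictions to positive sets have the same type. The standard measure on $2^I$, its measure algebra and its null ideal are denoted by $\lambda_I$, $\MM_I$ and $\NN_I$, with $\lambda=\lambda_\omega$ and $\NN=\NN_\omega$. Every $\lambda_I$-measurable set lies between two Baire sets of the same measure, and Baire sets depend on countably many coordinates.

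We use two classical theorems (see \cite[Chapters 33, 34 and \S363]{Fr3}). By \emph{Maharam's theorem}, every measure is a countable sum of homogeneous restrictions, and the algebra of a homogeneous probability measure of infinite type $\kappa$ is measure-isomorphic to $\MM_\kappa$. Consequently the algebra of every probability measure embeds in some $\MM_I$, with the measure preserved. By the \emph{lifting theorem}, there is a Boolean homomorphism choosing a measurable representative for each element of $\MM_I$. It extends to a positive, linear, multiplicative and unital choice of representatives for $L^\infty(\lambda_I)$.

\begin{thm}\label{fiber}
Let $\tau<\kappa$ and $\theta\leq\kappa$ be infinite cardinals. The following are equivalent:
\begin{enumerate}
\item for every family $\{N_\alpha\colon\alpha<\kappa\}\subseteq\NN_\tau$ there is $x\in2^\tau$ such that $|\{\alpha\colon x\notin N_\alpha\}|\geq\theta$;
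\item if $f\colon K\to L$ is a continuous mapping of compact spaces, $K$ has $M(\kappa)$ and $L$ does not have $M(\tau^+)$, then some fiber of $f$ has $M(\theta)$;
\item if $K$ is compact, zerodimensional and has $M(\kappa)$, then every continuous $f\colon K\to2^\tau$ has a fiber of weight at least $\theta$.
\end{enumerate}
\end{thm}

Condition (1) holds if $\theta<\cov(\NN_\tau)$, so it always holds for $\theta=\omega$. It holds with $\theta=\kappa$ if $\kappa>\tau^\omega$ is regular, since there are only $\tau^\omega$ Baire sets. For $\tau=\omega$ and $\kappa=\theta=\omega_1$ it is equivalent to $\cov(\NN)>\omega_1$, because a cover by $\omega_1$ null sets can be made increasing. This gives the following.

\begin{cor}\label{cov}
The inequality $\cov(\NN)>\omega_1$ is equivalent to the following statement: whenever $f\colon K\to L$ is a continuous mapping of compact spaces, and $L$ and all the fibers carry only separable measures, then so does $K$.
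\end{cor}

The proof of Theorem \ref{fiber} has two ingredients.

\begin{lem}\label{bessel}
If a probability measure $\mu$ on a compact space $K$ admits $\theta\geq\omega$ stochastically independent sets $D_\alpha$ of measure $1/2$, then $K$ has $M(\theta)$.
\end{lem}

\begin{proof}
An atom would have measure at most $2^{-k}$ for every $k$, so there are none. Take a positive Borel set $P$ on which $\mu$ is homogeneous. The type of $\mu_{|P}$ is infinite, which settles the case $\theta=\omega$.

Let $\theta>\omega$ and put $e_\alpha=2\chi_{D_\alpha}-1$. The products $e_\alpha e_\beta$, indexed by two-element sets $\{\alpha,\beta\}$, are orthonormal. Hence $\int_Pe_\alpha e_\beta\,d\mu=0$ for all but countably many pairs. After discarding countably many indices we have $\mu(P\cap(D_\alpha\bigtriangleup D_\beta))=\mu(P)/2$ for $\alpha\neq\beta$. So $\mu_{|P}$ has type at least $\theta$.
\end{proof}

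The next proof adapts the classical construction of disintegrations from liftings.

\begin{prop}\label{disint}
Let $f\colon K\to L$ be a continuous mapping of compact spaces and let $\omega\leq\tau<\kappa$. Suppose that $\mu$ is a homogeneous probability measure on $K$ of type at least $\kappa$, and that $f[\mu]$ has type at most $\tau$. Then there are sets $N_\alpha\in\NN_\tau$ $(\alpha<\kappa)$ and probability measures $\mu_x$ $(x\in2^\tau)$ on $K$ such that every $\mu_x$ is concentrated on a fiber and admits a stochastically independent family of sets of measure $1/2$ indexed by $\{\alpha\colon x\notin N_\alpha\}$.
\end{prop}

\begin{proof}
Let $\kappa'\geq\kappa$ be the type of $\mu$, and identify $\MM(\mu)$ with $\MM_{\kappa'}$. The subalgebra of classes of sets $f^{-1}[B]$ has a dense subset of size at most $\tau$, so all its elements depend on a fixed set of $\tau$ coordinates. We may therefore identify $L^\infty(\mu)$ with $L^\infty(2^\tau\times2^{\kappa'})$ in such a way that $h\circ f$ depends only on the first factor for every $h\in C(L)$.

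Let $E\colon L^\infty(\mu)\to L^\infty(\lambda_\tau)$ be integration over the second factor and let $\rho$ be a lifting of $L^\infty(\lambda_\tau)$. For $x\in2^\tau$ put
\[ \varphi_x(u)=\rho(Eu)(x),\qquad u\in L^\infty(\mu). \]
Then $\varphi_x$ is a positive linear functional, $\varphi_x(1)=1$, and
\begin{equation}\label{average}
\int\varphi_x(u)\,d\lambda_\tau(x)=\int u\,d\mu.
\end{equation}
Let $\mu_x$ be the measure representing $\varphi_x$ on $C(K)$. The functional $h\mapsto\varphi_x(h\circ f)$ is multiplicative on $C(L)$, so it is the evaluation at some $t\in L$. Thus $\mu_x(f^{-1}(t))=1$.

For $\alpha<\kappa$ let $b_\alpha\in L^\infty(\mu)$ be the $\alpha$-th coordinate function of the second factor. Choose continuous $g_{\alpha,n}\colon K\to[0,1]$ with $\int|g_{\alpha,n}-b_\alpha|\,d\mu\leq2^{-n}$. By \eqref{average}, the set
\[ N_\alpha=\Big\{x\colon\sum_n\varphi_x(|g_{\alpha,n}-b_\alpha|)=\infty\Big\} \]
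is null. Fix $x$. If $x\notin N_\alpha$, then $(g_{\alpha,n})_n$ is a Cauchy sequence in $L^1(\mu_x)$, with a limit $0\leq g_\alpha\leq1$. For such indices $\alpha_1,\dots,\alpha_k$, not necessarily distinct,
\[ \int\prod_ig_{\alpha_i}\,d\mu_x=\lim_n\varphi_x\Big(\prod_ig_{\alpha_i,n}\Big)=\varphi_x\Big(\prod_ib_{\alpha_i}\Big)=2^{-|\{\alpha_1,\dots,\alpha_k\}|}. \]
In particular $\int g_\alpha(1-g_\alpha)\,d\mu_x=0$, so the $g_\alpha$ are indicator functions. The formula says that the corresponding sets are independent and have measure $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
Assume (1). If $L$ does not have $M(\tau^+)$, then by Maharam's theorem all measures on $L$ have type at most $\tau$. So (2) follows from Proposition \ref{disint} and Lemma \ref{bessel}. Next, (2) implies (3), since a compact space with $M(\theta)$ has weight at least $\theta$.

Suppose that (1) fails for $\{N_\alpha\colon\alpha<\kappa\}$; then $\theta>\omega$. We use a variant of \cite[Example 4.2]{BN}. Choose closed sets $F_{\alpha,n}\subseteq2^\tau\setminus N_\alpha$ of measure greater than $1-2^{-n}$, and put $C_\alpha=\{y\in2^\kappa\colon y(\alpha)=1\}$. In the measure algebra of $2^\tau\times2^\kappa$, let $\mathfrak A$ be generated by the sets $C\times2^\kappa$ with $C$ clopen and by the sets $F_{\alpha,n}\times C_\alpha$. It is metrically dense, so its Stone space $K$ supports a homogeneous measure of type $\kappa$.

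Let $f\colon K\to2^\tau$ be dual to the embedding $C\mapsto C\times2^\kappa$. If $x\in N_\alpha$, then $x$ has a clopen neighbourhood disjoint from $F_{\alpha,n}$, so $F_{\alpha,n}\times C_\alpha$ belongs to no ultrafilter in $f^{-1}(x)$. The clopen algebra of $f^{-1}(x)$ is therefore generated by at most $\omega\cdot|\{\alpha\colon x\notin N_\alpha\}|<\theta$ elements, and (3) fails.
\end{proof}

\section{Non-separable spaces in random extensions}\label{random}

In this section $V$ is any model of $\mathsf{ZFC}$, $\kappa\geq\omega_2$ is a cardinal of $V$, and $r\in2^\kappa$ is the generic point added by forcing with $\MM_\kappa$.

\begin{thm}\label{main}
In $V[r]$, every non-separable compact space which supports a measure can be mapped continuously onto $[0,1]^\kappa$.
\end{thm}

If $\kappa^\omega=\kappa$ in $V$, then $\mathfrak c=\kappa$ in $V[r]$. In that case the cube cannot be enlarged, because the Stone space of $\MM_\omega$ has $(\star)$ and has weight $\mathfrak c$.

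A space which maps onto $[0,1]^{\omega_1}$ has $M(\omega_1)$, so by Theorem \ref{fiber} with $\theta=\omega$ it does not have scattered fibers. Hence we obtain the consistency result asked for in \cite{BN}.

\begin{cor}\label{scattered}
In $V[r]$, every compact space with scattered fibers which supports a measure is separable.
\end{cor}

The proof is modelled on the way Haydon \cite{Ha} and Plebanek \cite{Pl} obtain mappings onto cubes from measures of large type. Our measure may well be separable, and the coordinates of $r$ make up for the missing coordinates of the measure algebra. Lemma \ref{centered} is a form of Kamburelis' observation \cite{Ka} that random reals make algebras with measures $\sigma$-centered.

We need \emph{Hajnal's free set theorem} \cite{Hj} in the following form. If $\kappa\geq\omega_2$ and $Z_\alpha\subseteq\kappa$ is countable for each $\alpha<\kappa$, then there is $S\subseteq\kappa$ of size $\kappa$ such that $\beta\notin Z_\alpha$ for all distinct $\alpha,\beta\in S$.

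We also use the standard properties of random forcing (see \cite{KunenR}, \cite[Chapter 3]{BJ}). Baire sets are reinterpreted in larger models by means of their codes, and this preserves their measures.
\begin{enumerate}
\item[(R1)] The forcing is ccc. So every infinite set of elements of $V$ lying in $V[r]$ is covered by a set from $V$ of the same size.
\item[(R2)] If $\Gamma\in V$, then every Baire subset of $2^\Gamma$ in $V[r]$ depends on a countable set from $V$ and is coded in $V[r_{|J}]$ for some countable $J\in V$.
\item[(R3)] If $I,J\in V$ are disjoint subsets of $\kappa$, then $r_{|J}$ is random over $V[r_{|I}]$, that is, it avoids all Baire null sets coded there. If $J$ is countable, then every Borel subset of a metrizable Cantor cube coded in $V[r_{|I\cup J}]$ is, up to a null set, the section at $r_{|J}$ of a Borel set coded in $V[r_{|I}]$.
\end{enumerate}

From now on we work in $V[r]$. Fix an infinite set $\Gamma\in V$ disjoint from $\kappa$. For $I\subseteq\kappa\cup\Gamma$ with $I\in V$, put $V_I=V[r_{|I\cap\kappa}]$. Let $\MM[I]$ be the subalgebra of $\MM_\Gamma$ given by the Baire subsets of $2^{I\cap\Gamma}$ which are coded in $V_I$. These algebras increase with $I$. By (R2), each element of $\MM_\Gamma$ lies in $\MM[J]$ for some countable $J\in V$.

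\begin{lem}\label{centered}
If $I\in V$ and $|I|<\kappa$, then the nonzero elements of $\MM[I]$ can be covered by countably many centered families.
\end{lem}

\begin{proof}
Put $T=I\cap\Gamma$ and fix in $V$ an injection $e\colon\omega\times T\to\kappa\setminus I$. Define $x_n\in2^T$ by $x_n(i)=r(e(n,i))$. By (R3), the sequence $(x_n)_n\in(2^T)^\omega$ is random over $V_I$. Thus every positive Baire set coded in $V_I$ contains some $x_n$, and no null one does. For each $n$, the classes of those sets which contain $x_n$ form a centered family.
\end{proof}

The following interpolation property is the key step.

\begin{lem}\label{interpolation}
Let $J,J'\in V$ be countable subsets of $\kappa\cup\Gamma$. If $b\in\MM[J]$, $c\in\MM[J']$ and $0<c\leq b$, then there is $d\in\MM[J\cap J']$ with $0<d\leq b$.
\end{lem}

\begin{proof}
Put $R=J\cap J'$ and $T=R\cap\Gamma$. Represent $b$ and $c$ by Borel sets
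\[ B\subseteq2^T\times2^{(J\setminus R)\cap\Gamma},\qquad C\subseteq2^T\times2^{(J'\setminus R)\cap\Gamma}, \]
coded in $V_J$ and $V_{J'}$ respectively. Let $B'$ be the set of $s\in2^T$ for which the section $B_s$ is conull, and let $C'$ be the set of $s$ for which $C_s$ is not null. These sets are again coded in $V_J$ and $V_{J'}$. The two second factors use disjoint sets of coordinates, so Fubini's theorem shows that $C'\setminus B'$ is null. Moreover $C'$ is not null, and the class of $B'$ lies below $b$.

Now put $W=V_R$, $P=(J\setminus R)\cap\kappa$, $Q=(J'\setminus R)\cap\kappa$, $p=r_{|P}$ and $q=r_{|Q}$. By (R3), the pair $(p,q)$ is random over $W$. Also there are Borel sets $\mathbf B\subseteq2^P\times2^T$ and $\mathbf C\subseteq2^Q\times2^T$, coded in $W$, with $B'=\mathbf B_p$ and $C'=\mathbf C_q$ up to null sets. The Borel set
\[ H=\{(u,v)\in2^P\times2^Q\colon\lambda_T(\mathbf C_v)>0\text{ and }\lambda_T(\mathbf C_v\setminus\mathbf B_u)=0\} \]
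is coded in $W$ and contains $(p,q)$. Write $H^v=\{u\colon(u,v)\in H\}$.

Working in $W$, choose a countable set $Y\subseteq2^Q$ for which $Z=\bigcup_{v\in Y}H^v$ has the largest possible measure. Then, in $W$, the set $H^v\setminus Z$ is null for every $v$. By Fubini's theorem, $H\setminus(Z\times2^Q)$ is null. The random pair $(p,q)$ avoids this set, so $p\in H^v$ for some $v\in Y$. Since $v\in W$, the class $d$ of $\mathbf C_v$ belongs to $\MM[R]$. Finally, $(p,v)\in H$ gives $0<d\leq b$.
\end{proof}

The last lemma is a precaliber property of $\kappa$. It comes from the usual Sierpi\'nski set of a random extension.

\begin{lem}\label{caliber}
Let $\delta>0$, and let $a_\alpha\in\MM_\Gamma$ have measure at least $\delta$ for each $\alpha<\kappa$. Then $\{a_\alpha\colon\alpha\in S\}$ is centered for some $S\subseteq\kappa$ of size $\kappa$.
\end{lem}

\begin{proof}
By (R1), all the $a_\alpha$ depend on an infinite set $T\in V$ with $|T|\leq\kappa$. Let $A_\alpha\subseteq2^T$ be their representatives under a lifting. It suffices to find a point which lies in $A_\alpha$ for $\kappa$ many $\alpha$.

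Fix in $V$ an injection $e\colon\kappa\times\omega\times T\to\kappa$, and define $x_{\xi,n}\in2^T$ by $x_{\xi,n}(i)=r(e(\xi,n,i))$. For every positive set $A\subseteq2^T$, the set
\[ Z(A)=\{\xi<\kappa\colon x_{\xi,n}\notin A\text{ for all }n\} \]
is countable. Indeed, $A$ contains a positive Baire set coded in $V[r_{|J}]$ for a countable $J\in V$. By (R3), $\xi\notin Z(A)$ whenever $e[\{\xi\}\times\omega\times T]$ misses $J$.

Suppose first that $\cf(\kappa)>\omega$. Apply Hajnal's theorem to the sets $Z(A_\alpha)$ and pick $\xi$ in the free set. Then $\kappa$ many $A_\alpha$ meet $\{x_{\xi,n}\colon n\in\omega\}$, so one of these points is as required.

Suppose now that $\kappa=\sup_i\kappa_i$, where $\omega_1\leq\kappa_0<\kappa_1<\cdots$, and that there is no such point. The set $X=\{x_{\xi,n}\colon\xi<\omega_1,\ n\in\omega\}$ meets every positive set. It is the increasing union of the sets
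\[ X_i=\{x\in X\colon|\{\alpha\colon x\in A_\alpha\}|\leq\kappa_i\}. \]
At most $\kappa_i$ of the $A_\alpha$ meet $X_i$, so we can choose $\alpha_i$ with $A_{\alpha_i}\cap X_i=\emptyset$. Then $\limsup_iA_{\alpha_i}$ has measure at least $\delta$ and misses $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be a non-separable compact space supporting a probability measure $\mu$. Embed $\MM(\mu)$ in $\MM_\Gamma$, for a large enough $\Gamma\in V$, preserving the measure. Write $A^\bullet\in\MM_\Gamma$ for the image of a Borel set $A\subseteq K$.

There is $\delta>0$ such that every countable subset of $K$ misses some open set of measure greater than $\delta$. Otherwise, for each $n\geq1$ some countable set would meet all open sets of measure greater than $1/n$, and the union of these countable sets would be dense.

\medskip
\noindent\textbf{Claim.} If $I\in V$ and $|I|<\kappa$, then there are a closed set $F$ and an open set $U\supseteq F$ such that $\mu(F)>\delta$ and no nonzero element of $\MM[I]$ lies below $U^\bullet$.
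\medskip

Let $\mathcal C_n$, $n\in\omega$, be the centered families from Lemma \ref{centered}. By compactness, there is $z_n\in K$ which belongs to $\overline U$ whenever $U$ is open and $U^\bullet$ lies above a member of $\mathcal C_n$. Take an open set $O$ with $\mu(O)>\delta$ which misses all the $z_n$. Choose a closed $F\subseteq O$ with $\mu(F)>\delta$, and an open $U$ with $F\subseteq U\subseteq\overline U\subseteq O$. No $z_n$ is in $\overline U$, which proves the claim.

\medskip
By recursion on $\alpha<\kappa$ we choose closed sets $F_\alpha$, open sets $U_\alpha\supseteq F_\alpha$ and countable sets $J_\alpha\in V$ so that, with $I_\alpha=\bigcup_{\beta<\alpha}J_\beta$,
\begin{enumerate}
\item[(a)] $\mu(F_\alpha)>\delta$ and $F_\alpha^\bullet,U_\alpha^\bullet\in\MM[J_\alpha]$;
\item[(b)] if $R\in V$ and $R\subseteq I_\alpha$, then no nonzero element of $\MM[R]$ lies below $U_\alpha^\bullet$.
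\end{enumerate}
At step $\alpha$, use (R1) to cover $I_\alpha$ by a set $I\in V$ of size less than $\kappa$, and apply the claim.

The sets $J_\beta\setminus I_\beta$ are pairwise disjoint, so each
\[ Z_\alpha=\{\beta<\kappa\colon J_\alpha\cap(J_\beta\setminus I_\beta)\neq\emptyset\} \]
is countable. Hajnal's theorem gives $S\subseteq\kappa$ of size $\kappa$ such that
\begin{equation}\label{free}
J_\alpha\cap J_\beta\subseteq I_\beta\quad\text{for all distinct }\alpha,\beta\in S.
\end{equation}
By Lemma \ref{caliber} we may shrink $S$, keeping its size, so that $\{F_\alpha^\bullet\colon\alpha\in S\}$ is centered.

For disjoint finite sets $s,t\subseteq S$ let
\[ c(s,t)=\Big(\bigcap_{\alpha\in s}F_\alpha\setminus\bigcup_{\alpha\in t}U_\alpha\Big)^\bullet. \]
We show that $c(s,t)>0$ by induction on $|t|$. For $t=\emptyset$ this is centeredness. Assume that $c(s,t)>0$ and let $\beta\in S\setminus(s\cup t)$. The set $J'=\bigcup_{\alpha\in s\cup t}J_\alpha$ is a finite union of members of $V$, so it is in $V$. We have $c(s,t)\in\MM[J']$, and $J'\cap J_\beta\subseteq I_\beta$ by \eqref{free}. If $c(s,t)\leq U_\beta^\bullet$, then Lemma \ref{interpolation} gives a nonzero element of $\MM[J'\cap J_\beta]$ below $U_\beta^\bullet$, contrary to (b). Hence $c(s,t\cup\{\beta\})>0$.

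For $\alpha\in S$ take a continuous $g_\alpha\colon K\to[0,1]$ equal to $1$ on $F_\alpha$ and to $0$ outside $U_\alpha$. By compactness and the previous paragraph, the range of $g=(g_\alpha)_\alpha\colon K\to[0,1]^S$ contains $2^S$. A continuous surjection $2^S\to[0,1]^\kappa$ extends, by Tietze's theorem, to a continuous $h\colon[0,1]^S\to[0,1]^\kappa$. Then $h\circ g$ maps $K$ onto $[0,1]^\kappa$.
\end{proof}

\section{Spaces with fibers of bounded height}\label{height}

We return to $\mathsf{ZFC}$. Write $X^{(\gamma)}$ for the $\gamma$-th Cantor--Bendixson derivative of $X$, and recall that $X\subseteq Y$ implies $X^{(\gamma)}\subseteq Y^{(\gamma)}$.

\begin{thm}\label{tall}
Let $K$ be a non-separable compact space supporting a measure $\mu$, and let $f\colon K\to M$ be a continuous mapping into a compact metrizable space. There is a measure $\nu$ on $M$ such that, for every $\gamma<\omega_1$, we have $(f^{-1}(t))^{(\gamma)}\neq\emptyset$ for $\nu$-almost all $t$.
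\end{thm}

\begin{proof}
The closure of a countable union of separable sets is separable. So among the closed separable subsets of $K$ there is one, $H^*$, of the largest measure. Since $H^*\neq K$, there is a closed positive set $L^*\subseteq K\setminus H^*$. By maximality, every closed separable subset of $L^*$ is null.

\medskip
\noindent\textbf{Claim.} For every $\gamma<\omega_1$ and every closed $L\subseteq L^*$ there is a closed separable $H\subseteq L$ such that $\big(H\cap f^{-1}(f(x))\big)^{(\gamma)}\neq\emptyset$ for $\mu$-almost all $x\in L$.
\medskip

We use induction on $\gamma$. For $\gamma=0$, take a countable $D\subseteq L$ with $f[D]$ dense in $f[L]$. Then $H=\overline D$ satisfies $f[H]=f[L]$. For a limit $\gamma$, take the closure of the union of the sets obtained for $\beta<\gamma$, and use compactness of the fibers.

Assume the claim for $\gamma$, and fix $L$ and $\varepsilon>0$. Put $L_0=L$. Given $L_n$, let $H_n\subseteq L_n$ be provided by the claim for $\gamma$. It is null, so there is a closed $L_{n+1}\subseteq L_n\setminus H_n$ with $\mu(L_n\setminus L_{n+1})<\varepsilon2^{-n-1}$. The sets $H_n$ are pairwise disjoint. Let $H^\varepsilon$ be the closure of their union.

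For almost all $x\in\bigcap_nL_n$, the compact set $\big(H^\varepsilon\cap f^{-1}(f(x))\big)^{(\gamma)}$ meets every $H_n$. It is therefore infinite and has a non-isolated point. Since $\mu(L\setminus\bigcap_nL_n)<\varepsilon$, the closure of $\bigcup_{k\geq1}H^{1/k}$ works for $\gamma+1$. This proves the claim.

\medskip
Let $\nu=f[\mu_{|L^*}]$. Given $\gamma$, the claim and inner regularity yield a $\sigma$-compact set of full measure in $L^*$ whose points lie in fibers with nonempty $\gamma$-th derivative. Its image under $f$ is $\sigma$-compact and $\nu$-conull.
\end{proof}

\begin{cor}\label{countable}
\leavevmode
\begin{enumerate}
\item Suppose that a compact space $K$ supports a measure and has a continuous mapping into a compact metrizable space whose fibers are scattered, of heights bounded by a countable ordinal. Then $K$ is separable.
\item $\cov(\NN)>\omega_1$ if and only if every compact space with countable fibers which supports a measure is separable.
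\end{enumerate}
\end{cor}

\begin{proof}
Part (1) is immediate. For (2), assume $\cov(\NN)>\omega_1$, and let $K$, $f$ and $\nu$ be as in Theorem \ref{tall}. After normalization, $\nu$ is the image of $\lambda$ under a Borel mapping, so $M$ is not covered by $\omega_1$ many $\nu$-null sets. Hence some fiber has nonempty $\gamma$-th derivative for all $\gamma<\omega_1$, and it is uncountable. The converse is Example \ref{first} below.
\end{proof}

\section{Examples}\label{examples}

Both examples develop the construction of \cite[Section 3]{BNP}. For closed $F,F'\subseteq2^\omega$, write $F'\sqsubseteq F$ if there is a clopen set $C\supseteq F$ with $F'\cap C\subseteq F$. This is the relation used in \cite{BNP}, where the sets are indexed by an ordinal. We allow any \emph{well partial order}, that is, a partial order in which every infinite sequence $(p_n)$ has $p_m\leq p_n$ for some $m<n$. Ordinals, products of two ordinals, and their subsets have this property. The reason for scatteredness in the next lemma is familiar from the theory of poset algebras \cite{ABKR}.

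\begin{lem}\label{wpo}
Let $P$ be a well partial order, and let $F_p\subseteq2^\omega$ $(p\in P)$ be closed positive sets with $F_q\sqsubseteq F_p$ whenever $p<q$. Assume that each countable subset of $2^\omega$ misses some $F_p$. Then there are a compact space $K$ with $(\star)$ and a continuous $f\colon K\to2^\omega$ with scattered fibers. Each $f^{-1}(t)$ can be mapped injectively into the family of downward closed subsets of $P_t=\{p\colon t\in F_p\}$.
\end{lem}

\begin{proof}
Let $K$ be the Stone space of the subalgebra of $\MM_\omega$ generated by the clopen sets and the sets $F_p$. Let $f$ restrict an ultrafilter to the clopen sets. Clearly $K$ supports a measure. As $F_p$ is closed, $F_p\in y$ implies $f(y)\in F_p$. Hence every countable subset of $K$ misses the nonempty clopen set determined by some $F_p$, and $K$ is not separable.

A point $y\in f^{-1}(t)$ is determined by $D(y)=\{p\colon F_p\in y\}\subseteq P_t$. This set is downward closed in $P_t$. Indeed, let $p\in P_t$ and $p<q\in D(y)$, and let $C$ witness $F_q\sqsubseteq F_p$. Then $t\in C$, so $C\in y$ and $F_p\in y$.

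There is no strictly decreasing sequence $(D_n)$ of downward closed subsets of $P_t$, since points $p_n\in D_n\setminus D_{n+1}$ would satisfy $p_m\not\leq p_n$ for all $m<n$. So in any nonempty $Y\subseteq f^{-1}(t)$ we can pick $y$ with $D(y)$ minimal. The set $P_t\setminus D(y)$ has finitely many minimal elements $p_1,\dots,p_k$, and each of its elements lies above one of them. If $z\in Y$ contains none of $F_{p_1},\dots,F_{p_k}$, then $D(z)\subseteq D(y)$, and so $z=y$. Thus $y$ is isolated in $Y$.
\end{proof}

The inductive step was carried out in \cite{BNP} under $\mathsf{MA}$. We need it under a weaker assumption, and we use Bartoszy\'nski's theorem \cite[Section 2.3]{BJ}: fewer than $\add(\NN)$ nonnegative summable sequences are eventually dominated by a single summable sequence.

\begin{lem}\label{step}
Let $\mathcal E$ be a family of fewer than $\add(\NN)$ closed subsets of $2^\omega$, and let $N\in\NN$. There is a closed positive set $F$, disjoint from $N$, such that $F\sqsubseteq E$ for all $E\in\mathcal E$.
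\end{lem}

\begin{proof}
For $E\in\mathcal E$ and $j\in\omega$ choose a clopen $C_{E,j}\supseteq E$ with $\lambda(C_{E,j}\setminus E)<2^{-j}$. Partition the open set $C_{E,j}\setminus E$ into a family $\mathcal C_{E,j}$ of nonempty clopen sets. The measures of the members of $\mathcal C_E=\bigcup_j\mathcal C_{E,j}$ are summable. Apply Bartoszy\'nski's theorem to the functions $C\mapsto\lambda(C)\chi_{\mathcal C_E}(C)$ on the countable set of clopens. It gives a family $\mathcal C$ of clopen sets with summable measures such that each $\mathcal C_E\setminus\mathcal C$ is finite. Removing finitely many sets, we may assume that $\lambda(\bigcup\mathcal C)<1$.

Take a closed positive $F$ disjoint from $N\cup\bigcup\mathcal C$, and fix $E\in\mathcal E$. A nonempty clopen set belongs to $\mathcal C_{E,j}$ for only finitely many $j$. So for large $j$ we have $\mathcal C_{E,j}\subseteq\mathcal C$, and then $F\cap C_{E,j}\subseteq E$.
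\end{proof}

\begin{example}\label{first}
A space with $(\star)$ and countable fibers under $\cov(\NN)=\omega_1$.

Let $(N_\alpha)_{\alpha<\omega_1}$ be an increasing cover of $2^\omega$ by null sets. By Lemma \ref{step}, choose closed positive sets $F_\alpha$ disjoint from $N_\alpha$ with $F_\alpha\sqsubseteq F_\beta$ for $\beta<\alpha$. Lemma \ref{wpo} applies with $P=\omega_1$. Each $P_t$ is a countable well-ordered set, so it has countably many initial segments, and the fibers are countable. In particular, the uniform bound in Corollary \ref{countable}(1) cannot be dropped.
\end{example}

\begin{example}\label{second}
A space with $(\star)$ and scattered fibers in a model of $(\Re)$.

Let $V$ satisfy $\mathsf{MA}+\mathfrak c=\omega_2$, and let $r\in2^{\omega_1}$ be generic for $\MM_{\omega_1}$.

We first check that $(\Re)$ holds in $V[r]$. There $\mathfrak c=\omega_2$, and the reals read from $\omega_1$ disjoint blocks of $r$ form a non-null set. Consider $\omega_1$ null subsets of $2^{\omega_2}$ in $V[r]$. By ccc, there is in $V$ a family of $\omega_1$ Baire null sets $\mathbf N_\alpha\subseteq2^{\omega_1}\times2^{\omega_2}$ such that each of the given sets is contained in the section at $r$ of some $\mathbf N_\alpha$. By Fubini's theorem and $\mathsf{MA}$, there is $x\in2^{\omega_2}\cap V$ such that $\{u\colon(u,x)\in\mathbf N_\alpha\}$ is null for every $\alpha$. As $r$ avoids these sets, $x$ lies in none of the given ones. Hence $\omega_1<\cov(\NN_{\omega_2})\leq\cov(\NN)\leq\omega_2$.

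For $\xi<\omega_1$ put $W_\xi=V[r_{|\omega+\xi}]$, an extension of $V$ by one random real. Adding one random real does not change $\add(\NN)$ (see \cite{Pa} and \cite[\S552]{Fr5}), so $W_\xi$ satisfies $\add(\NN)=\mathfrak c=\omega_2$. Fix an enumeration $(t_{\xi,\beta})_{\beta<\omega_2}\in W_\xi$ of $2^\omega\cap W_\xi$.

Give $P=\omega_1\times\omega_2$ the product order. Working in $V[r]$ and proceeding lexicographically, we choose closed positive sets $F_{\xi,\alpha}$ such that
\begin{itemize}
\item $F_{\xi,\alpha}$ is coded in $W_\xi$;
\item $F_{\xi,\alpha}$ misses $\{t_{\xi,\beta}\colon\beta<\alpha\}$;
\item $F_{\xi,\alpha}\sqsubseteq F_{\eta,\beta}$ whenever $(\eta,\beta)<(\xi,\alpha)$ in $P$.
\end{itemize}
The pair $(\xi,\alpha)$ has at most $\omega_1$ predecessors in $P$, and their sets are coded in $W_\xi$. Since $V[r]$ is a ccc extension of $W_\xi$, their codes are contained in a family of codes of closed sets which belongs to $W_\xi$ and has size $\omega_1$. Also, $\{t_{\xi,\beta}\colon\beta<\alpha\}$ is null in $W_\xi$. So we can apply Lemma \ref{step} in $W_\xi$, and its conclusion is absolute.

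In $V[r]$, every countable subset of $2^\omega$ is contained in some $W_\xi$, so it misses some $F_{\xi,\alpha}$. Lemma \ref{wpo} now gives the required space.
\end{example}

Thus over a model of $\mathsf{MA}+\mathfrak c=\omega_2$, adding $\omega_1$ random reals produces a space with $(\star)$ and scattered fibers, while adding $\omega_2$ random reals excludes such spaces. Both extensions satisfy $(\Re)$. In particular, the bound $\kappa\geq\omega_2$ in Theorem \ref{main} is sharp.

All the models covered by Theorem \ref{main} have $\non(\NN)=\omega_1$. We do not know whether this is necessary.

\begin{prob}
Is it consistent with $\non(\NN)>\omega_1$ that every non-separable compact space supporting a measure maps continuously onto $[0,1]^{\omega_1}$?
\end{prob}

\end{document}
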